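\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Khintchine's conjecture for slowly growing sequences]{Khintchine's strong uniform distribution conjecture for slowly growing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence $(n_k)_{k=1}^\infty$ of distinct positive integers satisfies Khintchine's conjecture if, for every measurable set $E$ and almost all $x$, the points $n_kx$ modulo 1 visit $E$ with frequency equal to the measure of $E$. Marstrand showed that $n_k=k$ does not have this property. We determine how slowly a sequence with this property can grow. For every $\ve>0$ we construct a rearrangement of the positive integers with $k^{1-\ve}\le n_k\le k^{1+\ve}$ for large $k$ along which the conjecture is true, while it is false whenever $n_k\le k^{1+o(1)}$. For increasing sequences the threshold is $\exp(k^{\ve})$ instead. For logarithmic means we obtain an increasing sequence with $n_k=k^{1+o(1)}$ which works for all integrable functions. The convergence results hold for every measure-preserving action of the multiplicative semigroup of positive integers.
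\end{abstract}

\maketitle

\section{Introduction}

Consider a sequence $(n_k)_{k=1}^\infty$ of distinct positive integers, and a function $f$ on $\T=\R/\mathbb{Z}$. This paper is concerned with the relation
\begin{equation}\label{eq:kh}
\lim_{N\to\infty}\frac1N\sum_{k=1}^N f(n_kx)=\int_0^1 f(y)\,dy\qquad\text{for almost all $x$}.
\end{equation}
By a theorem of Weyl \cite{weyl}, it holds for every such sequence if $f$ is Riemann integrable. In 1923 Khintchine \cite{khin} conjectured that for $n_k=k$ it holds for the indicator function of any measurable set. We call $(n_k)_{k=1}^\infty$ a \emph{Khintchine sequence} if \eqref{eq:kh} is true for all measurable indicator functions.

The conjecture was disproved by Marstrand \cite{mar} in 1970; other proofs are due to Bourgain \cite{bou_ent} and to Quas and Wierdl \cite{qw}. On the positive side, the ergodic theorem shows that $(a^k)_{k=1}^\infty$ is a Khintchine sequence for every integer $a\ge2$. Marstrand proved the same for the increasing enumeration of the semigroup generated by $r$ pairwise coprime integers, and Nair \cite{nair} extended this result to all $f\in L^1$. For these sequences $\log n_k\asymp k^{1/r}$. We refer to \cite{cn} for a survey.

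Between the linear growth of the counterexample and the growth $\exp(k^{1/r})$ of the positive examples there is a very wide gap, and one is led to ask how slowly a Khintchine sequence can grow. To our knowledge, it was not known whether polynomial growth is possible. We show that it is, and that in fact Khintchine's conjecture becomes true after a rather mild rearrangement of the positive integers. As usual, $L\log L$ denotes the class of those $f$ for which $|f|\log(2+|f|)$ is integrable.

\begin{thm}\label{thm:main}
For every $\ve>0$ there is a permutation $(n_k)_{k=1}^\infty$ of the positive integers such that
\[
k^{1-\ve}\le n_k\le k^{1+\ve}\qquad\text{for all sufficiently large $k$},
\]
and such that \eqref{eq:kh} holds for every $f\in L\log L(\T)$.
\end{thm}

The next theorem shows that $\ve$ cannot be replaced by a function tending to zero, and that the sequence cannot be taken to be increasing.

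\begin{thm}\label{thm:neg}
Let $(n_k)_{k=1}^\infty$ be a sequence of distinct positive integers. Assume that
\begin{itemize}
\item[(i)] $n_k\le k^{1+o(1)}$ as $k\to\infty$, or that
\item[(ii)] the sequence is increasing and $\displaystyle\liminf_{k\to\infty}\frac{\log\log n_k}{\log k}=0$.
\end{itemize}
Then there are open sets $E\subset\T$ of arbitrarily small measure such that
\[
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N\one_E(n_kx)=1\qquad\text{for almost all $x$}.
\]
\end{thm}

Together these results answer the question about the growth. Among sequences of distinct integers, the bound $n_k\ll k^{1+\ve}$ can be achieved for every $\ve>0$, but no Khintchine sequence satisfies it for all $\ve>0$. An increasing Khintchine sequence must satisfy $n_k\ge\exp(k^c)$ for some $c>0$ and all large $k$, and by Marstrand's examples no positive lower bound for $c$ exists. In particular, Theorem \ref{thm:neg} covers all increasing sequences of polynomial growth, with no assumption on their arithmetic structure or on the regularity of their growth.

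For logarithmic means, monotonicity is no longer an obstacle, and we can handle all integrable functions.

\begin{thm}\label{thm:log}
There is an increasing sequence of positive integers with $n_k=k^{1+o(1)}$ such that for every $f\in L^1(\T)$ we have
\[
\lim_{N\to\infty}\frac1{\log N}\sum_{k=1}^N\frac{f(n_kx)}{k}=\int_0^1f(y)\,dy\qquad\text{for almost all $x$}.
\]
\end{thm}

Here the factor $k^{o(1)}$ cannot be replaced by a constant.

\begin{prop}\label{prop:lin}
Let $(n_k)_{k=1}^\infty$ be a sequence of distinct positive integers with $n_k=\mathcal O(k)$. Then there are open sets $E\subset\T$ of arbitrarily small measure such that
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{k=1}^N\frac{\one_E(n_kx)}{k}=1\qquad\text{for almost all $x$}.
\]
\end{prop}

Our convergence proofs use no special feature of the circle, and lead to a general ergodic theorem. By a \emph{multiplicative action} we mean a family $(T_m)_{m\in\N}$ of measure-preserving transformations of a probability space with $T_1=\mathrm{id}$ and $T_{mn}=T_m\circ T_n$. We write $T_mf=f\circ T_m$, and denote by $\bar f$ the conditional expectation of $f$ with respect to the sets which are invariant under all $T_m$.

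\begin{thm}\label{thm:gen}
The sequences in Theorems \ref{thm:main} and \ref{thm:log} can be chosen such that for every multiplicative action we have, respectively,
\begin{align}
\frac1N\sum_{k=1}^NT_{n_k}f&\longrightarrow\bar f\quad\text{almost everywhere, for all $f\in L\log L$},\label{eq:gen1}\\
\frac1{\log N}\sum_{k=1}^N\frac{T_{n_k}f}{k}&\longrightarrow\bar f\quad\text{almost everywhere, for all $f\in L^1$}.\label{eq:gen2}
\end{align}
\end{thm}

For the action $T_mx=mx$ on $\T$ we have $\bar f=\int f$, since already $T_2$ is ergodic. Thus Theorem \ref{thm:gen} contains Theorems \ref{thm:main} and \ref{thm:log}. Another example is $T_m=S^{\Omega(m)}$, where $S$ is a single measure-preserving map and $\Omega$ counts prime factors with multiplicity. The corresponding averages in the natural order were studied by Bergelson and Richter \cite{br}, and Loyd \cite{loyd} showed that they need not converge almost everywhere. We also mention that Lindenstrauss's theorem \cite{lind} gives convergence of averages over tempered multiplicative F{\o}lner sequences. The difficulty in Theorem \ref{thm:gen} is that we must control \emph{every} initial segment of one sequence of almost linear growth.

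The construction has two steps. First we choose a random walk on the multiplicative semigroup, whose steps are primes. The time averages of any such walk satisfy a pointwise ergodic theorem. We take a step distribution for which the logarithm of a step just fails to be integrable. Then the walk typically sits at an integer $m$ which it visits with probability at most $m^{-1+o(1)}$, and which nevertheless has no large prime factor. In the second step we sample from these time averages. The first property allows us to draw almost $X$ distinct integers of size $X$. The second one makes the sampling error small for all multiplicative characters simultaneously. Random sampling combined with a uniform Fourier estimate goes back, in the setting of a single transformation, to Bourgain \cite{bou_max}. Our sequences are not explicit, and we do not know whether $L\log L$ can be replaced by $L^1$ in Theorem \ref{thm:main}.

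The paper is organized in the following way. Section \ref{sec:prep} contains the $L^2$ estimate for the sampling error and the properties of the random walk. In Section \ref{sec:neg} we give a criterion for divergence and deduce Theorem \ref{thm:neg}. The two parts of Theorem \ref{thm:gen}, and with them Theorems \ref{thm:main} and \ref{thm:log}, are proved in Sections \ref{sec:ar} and \ref{sec:log}. Proposition \ref{prop:lin} is proved in Section \ref{sec:lin}.

\section{Preparations}\label{sec:prep}

We write $\meas$ for the measure on the space carrying the action, and reserve $\PP$ and $\E$ for our random constructions. For a finite measure $\nu$ on $\N$ we put $T_\nu=\sum_m\nu(m)T_m$. A \emph{character} is a completely multiplicative function $\chi:\N\to\{z\in\mathbb C:|z|=1\}$. It is convenient to set $\chi(0)=0$ and $T_0f=0$.

\begin{lem}\label{lem:bochner}
For every multiplicative action, every $f\in L^2$ and every finitely supported sequence $(c_m)_{m\in\N}$ of complex numbers we have
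\[
\Big\|\sum_mc_mT_mf\Big\|_2\le\sup_\chi\Big|\sum_mc_m\chi(m)\Big|\cdot\|f\|_2 .
\]
\end{lem}

\begin{proof}
The $T_m$ are commuting isometries, so $\langle T_mf,T_nf\rangle$ depends only on $m/n$. By clearing denominators we see that it is a positive definite function on the multiplicative group of positive rationals. Bochner's theorem provides a measure $\sigma$ of mass $\|f\|_2^2$ on the group of characters such that $\langle T_mf,T_nf\rangle=\int\chi(m)\overline{\chi(n)}\,d\sigma(\chi)$. Hence $\|\sum c_mT_mf\|_2^2=\int|\sum c_m\chi(m)|^2\,d\sigma(\chi)$.
\end{proof}

This lemma is well known; for dilations on the circle see \cite{hls}. When $f(x)=\{x\}-1/2$, the square of the left-hand side is a GCD sum, and integral representations over characters are a basic tool for such sums \cite{abs,lr}.

Let $\mathcal S(X)$ be the set of positive integers $m\le X$ which have no prime factor exceeding $X^{1/2}$.

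\begin{lem}\label{lem:sampling}
Let $X\ge2$ and $1\le r\le X$ be integers, let $w_1,\dots,w_r\in[0,1]$, and let $Z_1,\dots,Z_r$ be independent random variables with values in $\mathcal S(X)\cup\{0\}$. Then with probability at least $1-4X^{-3}$ the estimate
\[
\Big\|\sum_{i=1}^rw_i\big(T_{Z_i}f-\E\,T_{Z_i}f\big)\Big\|_2\ll X^{3/4}(\log X)^{1/2}\,\|f\|_2
\]
holds simultaneously for all multiplicative actions and all $f\in L^2$. The implied constant is absolute.
\end{lem}

\begin{proof}
By Lemma \ref{lem:bochner} it suffices to bound $D(\chi)=\sum_iw_i(\chi(Z_i)-\E\chi(Z_i))$ uniformly in $\chi$. Put $y=X^{1/2}$. The sum depends only on the values $\chi(p)$ for primes $p\le y$. Round each of them to the nearest root of unity of order dividing $X^3$. For $m\in\mathcal S(X)$ this changes $\chi(m)$ by at most $\pi\Omega(m)X^{-3}\le\pi X^{-2}$, so it changes $D(\chi)$ by $\mathcal O(1)$. After rounding, at most $X^{3y}$ choices remain.

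For fixed $\chi$, the real and imaginary parts of $D(\chi)$ are sums of $r$ independent centered variables, each confined to an interval of length 2. By Hoeffding's inequality, each of the two parts exceeds $u=(12Xy\log X)^{1/2}$ in absolute value with probability at most $2e^{-u^2/(2r)}\le2X^{-6y}$. The total exceptional probability is therefore at most $4X^{-3y}\le4X^{-3}$.
\end{proof}

We now define the random walk. Choose an integer $J\ge1$ with
\[
\PP(J=j)=\frac1{j(j+1)},
\]
and then choose $P$ uniformly among the primes in $[2^J,2^{J+1})$. Write $\lambda_p=\PP(P=p)$. By Chebyshev's estimates there are $\gg2^j/j$ primes in $[2^j,2^{j+1})$, so
\begin{equation}\label{eq:lambda}
0<\lambda_p\le C_0/p\qquad\text{for all primes $p$},
\end{equation}
with an absolute constant $C_0\ge1$. Let $(J_i,P_i)$, $i\ge1$, be independent copies of $(J,P)$, and let $\pi_t$ be the distribution of $P_1\cdots P_t$. Set
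\[
\ell(t)=(\log2)\,t\log t .
\]

\begin{lem}\label{lem:walk}
There are finite sets $G_t\subset\N\setminus\{1\}$ with $\pi_t(G_t)\to1$ as $t\to\infty$, such that no $m\in G_t$ has a prime factor exceeding $m^{1/2}$, and such that uniformly for $m\in G_t$ we have
\[
\log m=(1+o(1))\,\ell(t)\qquad\text{and}\qquad\pi_t(m)\le m^{-1+o(1)}\qquad\text{as $t\to\infty$}.
\]
\end{lem}

\begin{proof}
Put $a=(\log t)^2$ and $b=t(\log t)^{1/2}$. Since $\PP(J>b)\le1/b$, with probability $1-o(1)$ we have $J_i\le b$ for all $i\le t$. Moreover
\[
\E[J\one_{J\le b}]=\log b+\mathcal O(1)=(1+o(1))\log t,\qquad\E[J^2\one_{J\le b}]\le b .
\]
As $tb=o(t^2\log^2t)$, Chebyshev's inequality shows that $(J_1+\dots+J_t)/(t\log t)\to1$ in probability. Since $\log P_i=J_i\log2+\mathcal O(1)$, there is a sequence $\eta_t\to0$ such that $m=P_1\cdots P_t$ satisfies
\begin{equation}\label{eq:G1}
|\log m-\ell(t)|\le\eta_t\ell(t),\qquad\max_{p\mid m}p\le2^{b+1}
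\end{equation}
with probability $1-o(1)$.

Let $m'$ denote the largest divisor of $m$ composed of primes $\le e^a$. For $m=P_1\cdots P_t$, the expectation of $\log m'$ is $\ll t\log a=o(b)$. Thus with probability $1-o(1)$ we also have
\begin{equation}\label{eq:G2}
\log m'\le b .
\end{equation}
For large $t$ let $G_t$ be the set of all $m$ satisfying \eqref{eq:G1} and \eqref{eq:G2}, and let $G_t$ be empty otherwise. Since $b=o(\ell(t))$, only the bound for $\pi_t(m)$ remains to be checked.

Write $m\in G_t$ as $m'q_1\cdots q_s$ with primes $q_i>e^a$, so that $s\le(\log m)/a$. If $P_1\cdots P_t=m$, then there are distinct indices $i_1,\dots,i_s$ with $P_{i_1}=q_1,\dots,P_{i_s}=q_s$. By \eqref{eq:lambda},
\[
\pi_t(m)\le t^s\lambda_{q_1}\cdots\lambda_{q_s}\le(C_0t)^s\,\frac{m'}{m}.
\]
Here $(C_0t)^s\le m^{\mathcal O(1/\log t)}$, and $m'=m^{o(1)}$ by \eqref{eq:G2}.
\end{proof}

Given a multiplicative action, we put
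\[
Q=\sum_p\lambda_pT_p,\qquad Mf=\sup_{\tau\ge1}\frac1\tau\sum_{t=1}^\tau Q^t|f| .
\]
Note that $Q^t=T_{\pi_t}$.

\begin{lem}\label{lem:hopf}
For $f\in L^1$ and $u>0$ we have $\meas\{Mf>u\}\le\|f\|_1/u$. For bounded $f$ we have $\tau^{-1}\sum_{t=1}^\tau Q^tf\to\bar f$ almost everywhere as $\tau\to\infty$.
\end{lem}

\begin{proof}
The operator $Q$ is positive, and is a contraction on both $L^1$ and $L^\infty$. For such operators the maximal inequality and the almost everywhere convergence are given by the theorem of Hopf, Dunford and Schwartz (see \cite[Chapter 1]{kren}). By the mean ergodic theorem, the limit is the orthogonal projection of $f$ onto the space of $Q$-invariant functions in $L^2$. If $Qh=h$, then
\[
\sum_p\lambda_p\|T_ph-h\|_2^2=2\|h\|_2^2-2\operatorname{Re}\langle Qh,h\rangle=0,
\]
so $h$ is invariant under all $T_m$. The converse is clear, and thus the limit is $\bar f$.
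\end{proof}

Finally we record the usual approximation argument.

\begin{lem}\label{lem:approx}
Let $\nu_1,\nu_2,\dots$ be finite measures on $\N$, and let $\mathcal F$ be either $L^1$ or $L\log L$. Assume that, with some constant $C$,
\begin{itemize}
\item[(a)] $T_{\nu_N}f\to\bar f$ almost everywhere for every bounded $f\ge0$, and
\item[(b)] $\limsup_NT_{\nu_N}f\le C\,Mf$ almost everywhere for every $f\ge0$ in $\mathcal F$.
\end{itemize}
Then $T_{\nu_N}f\to\bar f$ almost everywhere for every $f\in\mathcal F$.
\end{lem}

\begin{proof}
We may assume that $f\ge0$. With $h=f\one_{f>u}$ we have $\limsup_N|T_{\nu_N}f-\bar f|\le C\,Mh+\bar h$ almost everywhere. By Lemma \ref{lem:hopf}, the right-hand side tends to zero in measure as $u\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

The following criterion combines familiar ideas. The obstruction is the one found by Bellow, Jones and Rosenblatt \cite{bjr} for moving averages. It is carried over to the circle by means of a large set of divisors, in the spirit of \cite{mar}, and the last step is Sawyer's argument \cite{saw}. Recall that $\psi:\N\to\R$ is completely additive if $\psi(mn)=\psi(m)+\psi(n)$ for all $m,n$.

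\begin{lem}\label{lem:sweep}
Let $\nu_1,\nu_2,\dots$ be finitely supported probability measures on $\N$. Assume that for every integer $K\ge2$ there are a completely additive function $\psi$, indices $N_1,\dots,N_K\ge K$, and real numbers $c_1,\dots,c_K$ with $|c_i-c_j|\ge1$ for $i\ne j$, such that
\begin{equation}\label{eq:conc}
\nu_{N_i}\{n:\ |\psi(n)-c_i|\le1\}\ge1-\frac1K,\qquad1\le i\le K .
\end{equation}
Then there are open sets $E\subset\T$ of arbitrarily small measure such that
\[
\limsup_{N\to\infty}\sum_n\nu_N(n)\one_E(nx)=1\qquad\text{for almost all $x$}.
\]
\end{lem}

\begin{proof}
Fix $K$. Let $L$ be a common multiple of all integers in the supports of $\nu_{N_1},\dots,\nu_{N_K}$. Let $\mathcal M$ be the set of divisors of a power of $L$ which is so high that at least half of these divisors are multiples of $L$. For $y\in\R$ put
\begin{align*}
S_y&=\{m\in\mathcal M:\ y-1\le\psi(m)\le y+2\},\\
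H_y&=\{h\in\mathcal M:\ L\mid h,\ \ y+c_i\le\psi(h)<y+c_i+1\text{ for some $i$}\}.
\end{align*}
Then $\int\#S_y\,dy=3\,\#\mathcal M$ and $\int\#H_y\,dy\ge K\,\#\mathcal M/2$. So we can fix $y$ such that $H_y\neq\emptyset$ and $\#S_y\le6\,\#H_y/K$. If $h\in H_y$ corresponds to the index $i$, and if $n$ is in the support of $\nu_{N_i}$ and satisfies $|\psi(n)-c_i|\le1$, then $h/n\in S_y$.

Let $B\subset\T$ be a short open interval around an irrational number $\beta$, and put $B_m=\{x:mx\in B\}$. All sets $B_m$ have the same measure. If $B_m$ and $B_{m'}$ intersect, then $(m-m')\beta$ is within distance $(m+m')\meas(B)$ of an integer. Hence the sets $B_m$, $m\in\mathcal M$, are pairwise disjoint if $B$ is short enough. Let
\[
U=\bigcup_{m\in S_y}B_m,\qquad V=\bigcup_{h\in H_y}B_h .
\]
Then $\meas(U)\le6\meas(V)/K$. For $x\in B_h$ and $n\mid h$ we have $nx\in B_{h/n}$. Thus \eqref{eq:conc} gives
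\begin{equation}\label{eq:halo}
\max_{1\le i\le K}\sum_n\nu_{N_i}(n)\one_U(nx)\ge1-\frac1K\qquad\text{for all $x\in V$}.
\end{equation}

Let $r=\lceil\sqrt K/\meas(V)\rceil$. For positive integers $q_1,\dots,q_r$ put
\[
U_K=\bigcup_{j=1}^r\{x:q_jx\in U\},\qquad V_K=\bigcup_{j=1}^r\{x:q_jx\in V\}.
\]
Since dilations commute, \eqref{eq:halo} remains true with $U_K,V_K$ in place of $U,V$. The set $U_K$ is open, and $\meas(U_K)\le r\meas(U)\le12/\sqrt K$. For every measurable $F$, the measure of $\{x\in F:qx\notin V\}$ tends to $\meas(F)(1-\meas(V))$ as $q\to\infty$. By choosing $q_1,\dots,q_r$ successively we can therefore achieve that
\[
\meas(\T\setminus V_K)\le(1-\meas(V))^r+\frac1{\sqrt K}\le\frac2{\sqrt K}.
\]

Now let $K$ run through an infinite sequence for which $\sum K^{-1/2}$ is as small as we please, and let $E$ be the union of the corresponding sets $U_K$. By the Borel--Cantelli lemma, almost every $x$ lies in all but finitely many of the sets $V_K$. As $N_i\ge K$, the lemma follows.
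\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We apply Lemma \ref{lem:sweep}, where $\nu_N$ is the uniform distribution on $\{n_1,\dots,n_N\}$. Let $K\ge2$ be given.

In case (i) we have $\max_{k\le N}n_k\le N^{1+1/K}$ for all $N\ge R$, for some integer $R\ge K$. Take
\[
\psi(n)=\frac{\log n}{\log R},\qquad N_i=R^i,\qquad c_i=i .
\]
For $k\le N_i$ we have $n_k\le R^{i+1}$. Since the $n_k$ are distinct, at most $R^{i-1}\le N_i/K$ of them are smaller than $R^{i-1}$. This proves \eqref{eq:conc}.

In case (ii), put $a_j=\log n_{K^j}$ and $s_j=a_{j+1}-a_j$ for $j\ge1$. By monotonicity,
\[
\nu_{K^{j+1}}\{n:\ a_j\le\log n\le a_j+s_j\}\ge1-\frac1K .
\]
So it suffices to find a number $s>0$ and $K$ indices $j$ with $s_j\le s$, for which the corresponding $a_j$ have mutual distances at least $s$. Indeed, we can then take $\psi(n)=(\log n)/s$, the indices $K^{j+1}$, and the numbers $a_j/s$.

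If $s_j\le1$ for infinitely many $j$, then $s=1$ works, because $a_j\to\infty$. Otherwise $s_j>1$ for all $j\ge j_0$. By assumption and monotonicity, $\log a_J=o(J)$ along some sequence $J\to\infty$. For such $J$, the numbers $s_j$ with $j_0\le j<J$ lie in $(1,a_J]$, which is covered by $o(J)$ intervals of the form $(s/2,s]$. If $J$ is large, one of these intervals contains $s_j$ for $2K$ indices $j_1<\dots<j_{2K}$. We have $a_{j_{i+2}}-a_{j_i}\ge s_{j_i}+s_{j_{i+1}}>s$, so the indices $j_1,j_3,\dots,j_{2K-1}$ have the required properties.
\end{proof}

\section{Sampling from the random walk: arithmetic means}\label{sec:ar}

In this section we construct the permutation of Theorem \ref{thm:main} and prove \eqref{eq:gen1}. We may assume that $\ve\le1/10$, and we put $\delta=\ve/4$. Implied constants may depend on $\ve$ and on the outcome of the random construction.

Let $I_k$ be the set of positive integers $t$ with
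\[
(1+2\delta)\log k\le\ell(t)\le(1+3\delta)\log k .
\]
This is an interval with $\min I_k\to\infty$, and $\#I_k\gg\max I_k$ for large $k$. For large $k$, let $\mu_k$ be the probability measure on $\N$ which is proportional to $\sum_{t\in I_k}\pi_t\one_{G_t}$.

\begin{lem}\label{lem:mu}
There is $k_0\ge2$ such that for $k\ge k_0$ the measure $\mu_k$ is supported on integers $m\in\mathcal S(k^{1+\ve})$ with $m\ge k^{1+\delta}$, and satisfies $\mu_k(m)\le k^{-1-\delta}$ for all $m$. For every multiplicative action we have
\begin{align}
T_{\mu_k}f&\ll Mf&&\text{for integrable $f\ge0$, uniformly in $k\ge k_0$},\label{eq:dom}\\
T_{\mu_k}f&\to\bar f&&\text{almost everywhere, for bounded $f$}.\label{eq:muconv}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem:walk}, the measure $\sum_{t\in I_k}\pi_t\one_{G_t}$ has mass $(1+o(1))\#I_k$. Every $m$ in its support satisfies $k^{1+2\delta-o(1)}\le m\le k^{1+3\delta+o(1)}$, has no prime factor exceeding $m^{1/2}$, and has $\mu_k(m)\le m^{-1+o(1)}$. This gives the first assertion. For $f\ge0$ we get
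\[
T_{\mu_k}f\le\frac2{\#I_k}\sum_{t\in I_k}Q^tf\ll Mf .
\]
Finally, $\mu_k$ differs from $(\#I_k)^{-1}\sum_{t\in I_k}\pi_t$ by $o(1)$ in total variation. The sum $\sum_{t\in I_k}Q^tf$ is a difference of two sums as in Lemma \ref{lem:hopf}, each of length $\ll\#I_k$. This yields \eqref{eq:muconv}.
\end{proof}

Let $Z_k$, $k\ge k_0$, be independent random variables, where $Z_k$ has distribution $\mu_k$. Put
\[
S_N=\frac1N\sum_{k_0\le k\le N}T_{Z_k},\qquad B_N=\frac1N\sum_{k_0\le k\le N}T_{\mu_k}.
\]
We apply Lemma \ref{lem:sampling} with $X=\lceil N^{1+\ve}\rceil$, and note that $\frac34(1+\ve)<\frac56$. By the Borel--Cantelli lemma, almost surely we have
\begin{equation}\label{eq:L2}
\|(S_N-B_N)f\|_2\ll N^{-1/6}\|f\|_2
\end{equation}
for all $N$, all multiplicative actions and all $f\in L^2$.

Let $\mathcal C$ be the set of those $k$ for which $Z_k=Z_j$ for some $j<k$. By Lemma \ref{lem:mu} we have $\PP(k\in\mathcal C)\le k^{-\delta}$. Hence $\sum_{k\in\mathcal C}k^{-1+\delta/2}$ has finite expectation, and almost surely
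\begin{equation}\label{eq:coll}
\#(\mathcal C\cap[1,N])\ll N^{1-\delta/2}.
\end{equation}
From now on we fix an outcome for which \eqref{eq:L2} and \eqref{eq:coll} hold.

To obtain a permutation we have to remove the repetitions and to insert the missing integers. Let
\[
\mathcal D=\{1,\dots,k_0-1\}\cup\mathcal C\cup\{\lfloor j^{1+\delta}\rfloor:\ j\ge1\}=\{d_1<d_2<\cdots\}.
\]
Then $j\le d_j\le j^{1+\delta}$, and
\begin{equation}\label{eq:D}
\#(\mathcal D\cap[1,N])\ll N^{1-\delta/2}.
\end{equation}
For $k\notin\mathcal D$ we set $n_k=Z_k$. These integers are distinct. Since $Z_k\ge k^{1+\delta}$, they form a set of density zero, so the remaining positive integers $u_1<u_2<\cdots$ satisfy $j\le u_j\le2j$ for large $j$. We set $n_{d_j}=u_j$. Then $(n_k)_{k=1}^\infty$ is a permutation of $\N$. For $k\notin\mathcal D$ we have $k^{1+\delta}\le n_k\le k^{1+\ve}$, and for large $k\in\mathcal D$ we have $k^{1/(1+\delta)}\le n_k\le2k$. Thus the growth condition of Theorem \ref{thm:main} is satisfied.

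\begin{proof}[Proof of \eqref{eq:gen1}]
Write $A_N=N^{-1}\sum_{k\le N}T_{n_k}$. We check the two conditions of Lemma \ref{lem:approx}.

Let $f$ be bounded. By \eqref{eq:L2}, the sum of $\|(S_N-B_N)f\|_2^2$ over $N=j^4$, $j\ge1$, is finite. So $(S_N-B_N)f\to0$ almost everywhere along these $N$. By \eqref{eq:muconv} we have $B_Nf\to\bar f$, and by \eqref{eq:D} we have $\|(A_N-S_N)f\|_\infty\to0$. Hence $A_Nf\to\bar f$ almost everywhere along $N=j^4$. As $f$ is bounded and $(j+1)^4/j^4\to1$, condition (a) follows.

Now let $f\ge0$ belong to $L\log L$. Since $A_Nf\le2A_{2^j}f$ for $2^{j-1}<N\le2^j$, it suffices to verify (b) along powers of 2. For the rest of the proof $N$ runs through these values. We have
\[
A_Nf\le S_Nf+\frac1N\sum_{k\in\mathcal D,\,k\le N}T_{n_k}f .
\]
By \eqref{eq:D} the last term has integral $\ll N^{-\delta/2}\|f\|_1$, so it tends to zero almost everywhere. To estimate $S_Nf$ we split $f=f_N'+f_N''+f_N'''$, where
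\begin{equation}\label{eq:split}
f_N'=f\one_{f\le N^{1/6}},\qquad f_N''=f\one_{N^{1/6}<f\le N},\qquad f_N'''=f\one_{f>N}.
\end{equation}
For the three parts we have
\begin{align*}
\sum_N\|(S_N-B_N)f_N'\|_2^2&\ll\sum_NN^{-1/3}N^{1/6}\|f\|_1<\infty,\\
\sum_N\|S_Nf_N''\|_1&\le\int f\cdot\#\{j\ge0:\ f\le2^j<f^6\}\ll\int f\log(2+f)<\infty,\\
\sum_N\meas\{S_Nf_N'''\ne0\}&\le\sum_NN\meas\{f>N\}\ll\|f\|_1<\infty .
\end{align*}
Thus $(S_N-B_N)f_N'$, $S_Nf_N''$ and $S_Nf_N'''$ all tend to zero almost everywhere. By \eqref{eq:dom} we have $B_Nf_N'\le B_Nf\ll Mf$. This proves (b), and completes the proof of \eqref{eq:gen1} and of Theorem \ref{thm:main}.
\end{proof}

\section{Sampling from the random walk: logarithmic means}\label{sec:log}

We now construct the sequence of Theorem \ref{thm:log} and prove \eqref{eq:gen2}. Logarithmic weights already spread the integers over a long range of times of the random walk, which is why we can keep them in their natural order. Define
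\[
g_0(m)=(\log2)\sum_{t\ge1}(\log t)\,\pi_t(m)\one_{G_t}(m),\qquad W_0(X)=\sum_{m\le X}g_0(m).
\]

\begin{lem}\label{lem:green}
We have $g_0(m)\le m^{-1+o(1)}$ as $m\to\infty$, and $W_0(X)\sim\log X$ as $X\to\infty$. For every multiplicative action we have
\begin{align}
\frac1{\log X}\sum_{m\le X}g_0(m)T_mf&\ll Mf&&\text{for integrable $f\ge0$ and large $X$},\label{eq:gdom}\\
\frac1{\log X}\sum_{m\le X}g_0(m)T_mf&\to\bar f&&\text{almost everywhere, for bounded $f$}.\label{eq:gconv}
\end{align}
\end{lem}

\begin{proof}
Let $\tau=\tau(X)$ be the largest integer with $\ell(\tau)\le\log X$, so that $\ell(\tau)\sim\log X$. Fix $\kappa\in(0,1)$. By Lemma \ref{lem:walk}, for large $X$ the set $G_t$ is contained in $[1,X]$ if $t\le(1-\kappa)\tau$, and is disjoint from $[1,X]$ if $t\ge(1+\kappa)\tau$.

In particular, only $t\le2\tau$ contribute to $g_0(m)$ for $m\le X$. For $f\ge0$ this gives
\[
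\sum_{m\le X}g_0(m)T_mf\le\log(2\tau)\sum_{t\le2\tau}Q^tf\ll(\log X)\,Mf,
\]
which is \eqref{eq:gdom}. Since the sets $G_t$ are finite, the smallest $t$ which contributes to $g_0(m)$ tends to infinity with $m$. So Lemma \ref{lem:walk} and $\tau(m)\ll\log m$ show that $g_0(m)\le m^{-1+o(1)}$.

Finally, we use that $\pi_t(G_t)\to1$, that $\sum_{t\le\tau}\log(\tau/t)\ll\tau$, and that $\kappa$ is arbitrary. This gives
\[
\sum_m\Big|g_0(m)\one_{m\le X}-\frac{\ell(\tau)}{\tau}\sum_{t=1}^\tau\pi_t(m)\Big|=o(\log X).
\]
Hence $W_0(X)\sim\log X$, and \eqref{eq:gconv} follows from Lemma \ref{lem:hopf}.
\end{proof}

By Lemma \ref{lem:green} we can choose a non-increasing function $\theta:\N\to[0,1]$, tending to zero so slowly that
\[
g_0(m)\exp\big((1-\theta(m))W_0(m)\big)\le1\qquad\text{whenever $\theta(m)<1$}.
\]
Put
\[
g(m)=(1-\theta(m))g_0(m),\qquad W(X)=\sum_{m\le X}g(m),
\]
and
\[
\rho_m=e^{W(m)}-e^{W(m-1)},\qquad w_m=e^{-W(m)} .
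\]
Then $W(X)\sim\log X$. By the monotonicity of $\theta$ we have $W(m)\le(1-\theta(m))W_0(m)$, and therefore $0\le\rho_m\le g(m)e^{W(m)}\le1$. Moreover
\begin{equation}\label{eq:rw}
\rho_mw_m=1-e^{-g(m)}\le g_0(m),\qquad\rho_mw_m=(1+o(1))g_0(m).
\end{equation}

Let $\xi_m$, $m\ge1$, be independent random variables with values in $\{0,1\}$ and $\PP(\xi_m=1)=\rho_m$. Note that $\rho_1=0$. Let $n_1<n_2<\cdots$ be the integers $m$ with $\xi_m=1$. Since $\sum_{m\le X}\rho_m=e^{W(X)}-1\to\infty$, the strong law of large numbers for independent indicators gives $\sum_{m\le X}\xi_m\sim e^{W(X)}$ almost surely. In other words,
\begin{equation}\label{eq:count}
w_{n_k}\sim\frac1k,\qquad\text{and hence}\qquad n_k=k^{1+o(1)} .
\end{equation}
For $j\ge1$ define
\[
\widetilde S_j=\sum_{2^{j-1}<m\le2^j}\xi_mw_mT_m,\qquad\widetilde B_j=\sum_{2^{j-1}<m\le2^j}\rho_mw_mT_m .
\]
Every $m\le2^j$ with $\rho_m>0$ lies in some $G_t$, and hence in $\mathcal S(2^j)$. We can thus apply Lemma \ref{lem:sampling} with $X=2^j$, with the variables $m\xi_m$, and with the weights $w_m/w_{2^{j-1}}$. Since $w_{2^{j-1}}=2^{-j+o(j)}$, almost surely we have
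\begin{equation}\label{eq:L2log}
\|(\widetilde S_j-\widetilde B_j)f\|_2\ll2^{-j/6}\|f\|_2
\end{equation}
for all $j$, all multiplicative actions and all $f\in L^2$. We fix an outcome for which \eqref{eq:count} and \eqref{eq:L2log} hold.

\begin{proof}[Proof of \eqref{eq:gen2}]
Again we use Lemma \ref{lem:approx}. Let $f\ge0$ be bounded. By \eqref{eq:L2log}, the series $\sum_j|(\widetilde S_j-\widetilde B_j)f|$ converges almost everywhere. Together with \eqref{eq:rw} and \eqref{eq:gconv} this shows that
\[
\frac1{\log X}\sum_{m\le X}\xi_mw_mT_mf\to\bar f\qquad\text{almost everywhere},
\]
first along $X=2^j$, and then for all $X\to\infty$ because the sum is non-decreasing in $X$. Taking $X=n_N$ and using \eqref{eq:count}, we obtain (a).

Now let $f\ge0$ be integrable. By \eqref{eq:count}, condition (b) will follow once we show that
\begin{equation}\label{eq:goal}
\limsup_{J\to\infty}\frac1J\sum_{j=1}^J\widetilde S_jf\ll Mf\qquad\text{almost everywhere}.
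\end{equation}
In the $j$-th term we split $f$ as in \eqref{eq:split}, with $N=2^j$. For the small values, \eqref{eq:L2log} gives
\[
\sum_j\|(\widetilde S_j-\widetilde B_j)f'_{2^j}\|_2\ll\sum_j2^{-j/12}\|f\|_1^{1/2}<\infty,
\]
while $\sum_{j\le J}\widetilde B_jf'_{2^j}\ll J\,Mf$ for large $J$, by \eqref{eq:rw} and \eqref{eq:gdom}. For the large values we have
\[
\sum_j\meas\{\widetilde S_jf'''_{2^j}\ne0\}\le\sum_j2^j\meas\{f>2^j\}<\infty,
\]
so at almost every point only finitely many of these terms are non-zero.

It remains to treat the intermediate values, and here the logarithmic weights save the factor $\log(2+f)$. Let $\sigma_j$ be the sum of the coefficients of $\widetilde S_j$. By \eqref{eq:count} we have $\sum_{j\le J}\sigma_j\ll J$, so $\sum_{u\le j<6u}\sigma_j/j\ll1$ uniformly in $u>0$. Consequently
\[
\sum_j\frac1j\|\widetilde S_jf''_{2^j}\|_1=\int f\sum_{j:\,f\le2^j<f^6}\frac{\sigma_j}{j}\ll\|f\|_1 .
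\]
By Kronecker's lemma, $J^{-1}\sum_{j\le J}\widetilde S_jf''_{2^j}\to0$ almost everywhere. This proves \eqref{eq:goal}, and completes the proofs of Theorems \ref{thm:log} and \ref{thm:gen}.
\end{proof}

\section{Sequences of linear growth}\label{sec:lin}

For logarithmic means the function $\log n$ is too spread out to be used in Lemma \ref{lem:sweep}. We count prime factors instead, and use Tur\'an's variance argument.

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Assume that $n_k\le Ck$ for all $k$. Let $\nu_N$ be the probability measure which gives $n_k$ a mass proportional to $1/k$, for $1\le k\le N$. Let $K\ge2$ be given.

Let $v_p(n)$ be the exponent of the prime $p$ in $n$. For a finite non-empty set $\mathcal P$ of primes put
\[
L(\mathcal P)=\sum_{p\in\mathcal P}\frac1{p-1},\qquad\psi_{\mathcal P}(n)=\frac1{L(\mathcal P)}\sum_{p\in\mathcal P}v_p(n).
\]
With respect to natural density, the functions $v_p$, $p\in\mathcal P$, are distributed as independent geometric variables with mean $1/(p-1)$ and variance $p/(p-1)^2\le2/(p-1)$. By Chebyshev's inequality, the set of $n$ with $|\psi_{\mathcal P}(n)-1|>1/K$ has density at most $2K^2/L(\mathcal P)$. Suppose that $L(\mathcal P)\ge4CK^4$. Since the $n_k$ are distinct and $n_k\le Ck$, the set of $k$ with $|\psi_{\mathcal P}(n_k)-1|>1/K$ then has upper density at most $1/(2K^2)$. By partial summation, the same bound holds for its upper logarithmic density.

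We choose sets $\mathcal P_i$ and indices $K=N_0<N_1<\dots<N_K$ successively. Let $\mathcal P_i$ be a finite set of primes exceeding $CN_{i-1}$ with $L(\mathcal P_i)\ge4CK^4$. By the previous paragraph we can then take $N_i$ so large that
\[
\nu_{N_i}\big\{n:\ |\psi_{\mathcal P_j}(n)-1|\le1/K\text{ for all $j\le i$}\big\}\ge1-\frac1K .
\]
For $j>i$, the function $\psi_{\mathcal P_j}$ vanishes on the support of $\nu_{N_i}$. Hence \eqref{eq:conc} holds with $\psi=\psi_{\mathcal P_1}+\dots+\psi_{\mathcal P_K}$ and $c_i=i$. Since $\sum_{k\le N}1/k\sim\log N$, the proposition follows from Lemma \ref{lem:sweep}.
\end{proof}

\end{document}
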